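\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\newcommand\CC{{\mathbf C}}
\newcommand\RR{{\mathbf R}}
\newcommand\Bn{{\mathbf B^n}}
\newcommand\fg{\mathfrak g}
\newcommand\fk{\mathfrak k}
\newcommand\fp{\mathfrak p}
\newcommand\fa{\mathfrak a}
\newcommand\cP{\mathcal P}
\newcommand\cD{\mathcal D}
\newcommand\cR{\mathcal R}
\newcommand\spr[1]{\langle#1\rangle}
\newcommand\wt{\widetilde}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\mult{mult}
\DeclareMathOperator\supp{supp}

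\begin{document}

\title[Bergman kernels of invariant systems]{Semiclassical limits of Bergman kernels\\ for invariant systems on symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the large weight limit of the Bergman kernels of every Harish-Chandra
module, realized as the solution space of an invariant system on a Riemannian
symmetric space of noncompact type, for strictly convex weights that need not
have any symmetry. The order of growth is the Gelfand--Kirillov dimension.
The limiting density is the projection of the Liouville measure of the
associated cycle, placed in the cotangent bundle by means of the weight. The
cycle may be singular and may have multiplicities. For harmonic functions on
any bounded symmetric domain, in particular for $M$-harmonic functions on the
ball, the limit is explicit and holds in $L^1_{\rm loc}$. We also obtain a
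Szeg\"o limit theorem and a coherent state formula for Toeplitz operators.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The \emph{$M$-harmonic} functions on the unit ball $\Bn\subset\CC^n$ are the
solutions of the Laplace equation of the Bergman metric. Equivalently, they have
the Moebius invariant mean value property. Engli\v s and Youssfi \cite{EY} studied
the reproducing kernel $K_s(z,w)$ of the $M$-harmonic functions in
$L^2(\Bn,(1-|z|^2)^s\,dz)$. They expanded it into a series, argued that a closed
formula is unlikely for $n\ge2$, and proved that
$$ \lim_{s\to\infty}K_s(z,z)^{1/s}=(1-|z|^2)^{-1}. $$
The finer behaviour as $s\to\infty$, which is what Berezin quantization depends
on, was left open in \cite[\S6.4]{EY}.

For holomorphic functions this behaviour is well understood. If $\phi$ is strictly
plurisubharmonic, then under suitable global hypotheses the Bergman kernel for the
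measure $e^{-2s\phi}dx$ satisfies
\begin{equation}\label{tian}
s^{-n}e^{-2s\phi(x)}K_s^{\rm hol}(x,x)\,dx\to
\frac1{n!}\Big(\frac i\pi\partial\overline\partial\phi\Big)^n ,
\end{equation}
and there is a complete expansion; see Tian \cite{Ti}, Bouche \cite{Bo},
Zelditch \cite{Ze} and Engli\v s \cite{E02}. For harmonic functions in $\RR^d$
and weights that are radial or depend on one coordinate, Engli\v s \cite{E16}
found the growth $s^{d-1}$ by a reduction to the holomorphic case; see also
\cite{Br}. He asked in \cite[\S5.5]{E16} which weights are appropriate in general,
what replaces the Monge--Amp\`ere operator in \eqref{tian}, and what happens for
the solutions of other elliptic equations.

We answer these questions, to leading order, for invariant systems on symmetric
spaces of any rank. Let $G$ be a connected semisimple Lie group with finite
center, $\fg=\fk+\fp$ a Cartan decomposition, and $X=G/K$ the symmetric space,
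with origin $o$, dimension $d$ and volume element $dx$. Let $D$ be an invariant
differential operator from a Hermitian homogeneous bundle $E$ to another
homogeneous bundle. The system $Du=0$ defines a $(\fg,K)$-module $M$, recalled in
Section~\ref{sec2}. We assume that $M$ is an infinite-dimensional Harish-Chandra
module. Every such module arises from some $D$. The examples include the
holomorphic, pluriharmonic and Hua-harmonic functions on bounded symmetric
domains, and the joint eigenspaces of the invariant operators on any~$X$.

The complex characteristic variety of the system is a $K$-invariant cone
$V\subset\fp_\CC$ of nilpotent elements. Its dimension $m$ is the Gelfand--Kirillov
dimension of~$M$. Its $m$-dimensional components $V_j$ carry multiplicities $m_j$,
and $\sum m_jV_j$ is the \emph{associated cycle} of $M$ \cite{Vo}. Translation by
$G$ gives cones $V_x\subset T_x^*X\otimes\CC$.

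Let $\Omega\subset X$ be a geodesically convex domain. Let
$\phi\in C^\infty(\Omega)$ be \emph{strictly convex}, meaning that
$\nabla^2\phi$ is positive definite. We assume one of the following conditions.
\begin{itemize}
\item[(A)] $\Omega=X$, and outside a compact set $\phi$ agrees with a
$K$-invariant, Lipschitz, strictly convex function $\phi_0\in C^\infty(X)$.
\item[(B)] $\phi(x)/\dist(x,o)\to\infty$ as $\dist(x,o)\to\infty$ in $\Omega$.
This is no restriction if $\Omega$ is bounded.
\end{itemize}
The standard weights on bounded symmetric domains fall under (A). Let
$\mathcal K_s$ be the reproducing kernel of the solutions of $Du=0$ in
$L^2(\Omega,E,e^{-2s\phi}dx)$, and put
$$ B_s(x):=e^{-2s\phi(x)}\tr\mathcal K_s(x,x). $$
The phase space of the problem is
$$ \Sigma:=\{(x,\xi)\in T^*\Omega:\ d\phi(x)+i\xi\in V_x\}. $$
Its part $\Sigma_j$ corresponding to $V_j$ turns out to be symplectic, away from
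its singularities, for the canonical form $\omega$ of $T^*\Omega$. We set
\begin{equation}\label{mu}
\mu:=\frac1{(2\pi)^m}\sum_j m_j\,\frac{\omega^m}{m!}\Big|_{\Sigma_j},
\end{equation}
and write $\pi_*\mu$ for its image under the projection $\pi:T^*\Omega\to\Omega$.

\begin{theorem*}[Theorem~\ref{main}]
As $s\to\infty$, $s^{-m}B_s\,dx\to\pi_*\mu$ weakly on $\Omega$. The corresponding
phase space densities converge to $\mu$ itself.
\end{theorem*}

The measure $\pi_*\mu$ can be singular, so weak convergence is the natural notion
in this generality. Let $T_f$ be the Toeplitz operator with symbol $f$, and
$\|\cdot\|_1$ the trace norm.

\begin{corollary*}[Corollary~\ref{szego}]
For $f,g\in C_c^\infty(\Omega)$ we have $\|T_fT_g-T_{fg}\|_1=o(s^m)$. If $f$ is
real, $F\in C^1(\RR)$ and $F(0)=0$, then
$s^{-m}\tr F(T_f)\to\int F(f)\,d\pi_*\mu$.
\end{corollary*}

\begin{theorem*}[Theorem~\ref{coh}]
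Suppose that $E$ is the trivial line bundle and all $m_j=1$. Then, up to $o(s^m)$
in trace norm, $T_f$ is a superposition of Gaussian coherent state projections
over $\Sigma$. If $\pi_*\mu=\cD\,dx$, then $s^{-m}B_s\to\cD$ in
$L^1_{\rm loc}(\Omega)$.
\end{theorem*}

Call a function on $X$ \emph{harmonic} if it is annihilated by all invariant
differential operators without constant term. This is equivalent to the invariant
mean value property, and on the ball it means $M$-harmonic. Let $\ell$ be the rank
of~$X$, and let $p=(p_1,\dots,p_\ell)$ be homogeneous generators of the
$K$-invariant polynomials on $\fp$.

\begin{corollary*}[Corollary~\ref{harm}]
For harmonic functions, $s^{\ell-d}B_s$ converges in $L^1_{\rm loc}$ to
\begin{equation}\label{dens}
\cD(x)=(2\pi)^{\ell-d}\int_{T_x^*X}
\det\big[\nabla^2\phi(\nabla p_j,\overline{\nabla p_k})\big]\,\delta(p)\,d\xi .
\end{equation}
Here $p$ and $\nabla p_j$ are evaluated at $d\phi(x)+i\xi$, and $\delta$ is the
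Dirac measure on $\CC^\ell$. In particular, the $M$-harmonic kernels on the ball
satisfy
\begin{equation}\label{ball}
\frac{(1-|z|^2)^{s+n+1}K_s(z,z)}{s^{2n-1}}\to
\frac{2\,(n-1)!}{\pi^n(2n-1)!}\,|z|^{2n-2}\big(2n-1-(n-1)|z|^2\big)
\end{equation}
in $L^1_{\rm loc}(\Bn)$.
\end{corollary*}

The usual tools for \eqref{tian} are not available here. The solutions do not form
an algebra. The microlocal projectors of Boutet de Monvel and Guillemin \cite{BG}
need a smooth characteristic variety of multiplicity one, whereas in higher rank
the singularities of $V$ in general persist away from the vertex. We follow the
scheme of Berman \cite{Be1,Be2}, in which a local upper bound is forced to be an
equality by a global dimension count.

The main new ingredient is the upper bound. At every point of phase space, singular
or not, the number of solutions living in a small ball is bounded by the
Hilbert--Samuel function of the characteristic module. The proof is modelled on
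Grauert's division theorem \cite{Gr}, with Hermite coefficients in the place of
Taylor coefficients. The dimension count uses the $K$-types of $M$. Their relation
to the associated variety is known, see Vergne \cite{Ve}; we derive the version
that we need.

Section~\ref{sec2} describes the system and the geometry of $\Sigma$. The upper
bound occupies Section~\ref{sec3}, and the lower bound Section~\ref{sec4}. Toeplitz
operators and harmonic functions are treated in Section~\ref{sec5}. Further
examples, and the questions that remain open, are in Section~\ref{sec6}.

Throughout, $h:=1/s$. We regard the weighted Bergman space as the closed subspace
$$ H_s:=\{v=e^{-s\phi}u\in L^2(\Omega,E):\ Du=0\} $$
of $L^2(\Omega,E)$, with orthogonal projection $\Pi_s$. Thus $T_f=\Pi_sf\Pi_s$ and
$\tr T_f=\int fB_s\,dx$. The Hilbert--Schmidt norm is written $\|\cdot\|_2$.

\section{Notation and preliminaries}\label{sec2}
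The metric of $X$ comes from a form which is a positive multiple of the Killing
form on each simple ideal. We extend it bilinearly, denote it by a dot, and use it
to identify $\fp$ with $\fp^*$. A nilpotent $\zeta\in\fp_\CC$ satisfies
$\zeta\cdot\zeta=0$. Moreover,
\begin{equation}\label{nil}
n\in\fp,\quad [n,\zeta]=0\quad\Longrightarrow\quad n\cdot\zeta=0,
\end{equation}
because $\ad n\ad\zeta$ is then nilpotent on each simple ideal.

Sections of $E=G\times_KE_0$ are functions $u:G\to E_0$ with $u(gk)=k^{-1}u(g)$.
An element $P\otimes\lambda$ of $U(\fg_\CC)\otimes_{U(\fk_\CC)}E_0^*$ acts on them
by $u\mapsto\lambda(Pu)$, with $P$ viewed as a left invariant operator. The
components of $D$ generate a submodule $\cR$, and $M$ is the quotient by~$\cR$.
The principal symbols of the elements of $\cR$ form a graded submodule $I$ of
$\cP:=S(\fp_\CC)\otimes E_0^*$, and $\operatorname{gr}M=\cP/I$. By definition, $V$
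is the support of $\cP/I$, and $m_j$ is its length at the generic point of~$V_j$.
Let $V'$ be the set of smooth points of $V$ at which the dimension is $m$, and
$\Sigma'$ the corresponding part of $\Sigma$.

Our hypothesis is that $M$ is admissible. Then $V$ consists of nilpotent elements
\cite{Vo}, and $M$ is annihilated by a nonzero polynomial in the Casimir element.
Hence the solutions satisfy a determined elliptic system whose principal symbol is
a power of $\zeta\cdot\zeta$. In particular, $\mathcal K_s$ exists.

The module $M$ consists of the $K$-finite vectors of a Hilbert space
representation $\tau$ of $G$ \cite[\S4.2]{Wa}. For $\wt v$ in the $K$-finite dual
$\wt M$, the formula $\lambda(u(g))=\spr{\tau(g)(1\otimes\lambda),\wt v}$ defines a
solution $u$ on $X$. This map is injective and $K$-equivariant, and we use it to
regard $\wt M$ as a space of solutions. Since $\|\tau(g)\|$ grows at most
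exponentially, there is a constant $c_0$ such that
\begin{equation}\label{growth}
|u(x)|\le C_u\,e^{c_0\dist(x,o)}\qquad\text{for all }u\in\wt M .
\end{equation}

For $g\in G$, the map $y\mapsto g\exp y$, $y\in\fp$, gives normal coordinates on
$X$ and a unitary trivialization of $E$. Let $q\in I$. Lift its homogeneous
components to $\cR$, multiply the one of degree $j$ by $h^j$, and add. This gives
an operator
\begin{equation}\label{Q}
Q=\sum_\alpha c_\alpha(y,h)(h\partial)^\alpha,\qquad
\sum_\alpha c_\alpha(y,0)\zeta^\alpha=q(\Gamma(y)\zeta),
\end{equation}
which annihilates all solutions. Its coefficients are analytic in $y$ and
polynomial in~$h$, and
$$ \Gamma(y)=\frac{\ad y}{\sinh\ad y}=1+O(|y|^2). $$
In these coordinates $\Sigma=Z^{-1}(V)$, where
$Z(y,\xi):=\Gamma(y)(\partial\phi(y)+i\xi)$. Since $|\xi|=|d\phi|$ on $\Sigma$,
the projection $\Sigma\to\Omega$ is proper.

Given $\sigma\in T^*\Omega$, choose $g$ with $go=\pi(\sigma)$. Then make a linear
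change of $y$, and the dual change of $\xi$ and $\zeta$, so that the Hessian of
$\phi$ at $y=0$ is the identity. We call this the \emph{chart centered at
$\sigma$}. Write $\sigma=(0,\xi_0)$, $\zeta_0=Z(\sigma)$ and
$\eta=y+i(\xi-\xi_0)$. Then
$$ Z=\zeta_0+\eta+O(|\eta|^2), $$
and $\omega=\sum dy_j\wedge d\xi_j$ is the standard K\"ahler form in the
variable~$\eta$. Put $B(\sigma,r):=\{|\eta|<r\}$.

Thus near $\sigma$ the map $Z$ is a diffeomorphism which carries $\Sigma$ to $V$,
and carries $\omega$ to a form close to a K\"ahler form. It follows that $\Sigma'$
is symplectic, that $\mu$ is locally finite, and that $\Sigma\setminus\Sigma'$ has
zero $2m$-dimensional Hausdorff measure. Also, $\omega^m$ is positive for the
complex orientation of $V'$. By Lelong's theorem \cite[\S14]{Ch}, integration over
$\Sigma'$ with the multiplicities $m_j$ is therefore a closed current, so Stokes'
theorem applies to it. Finally, for $\sigma\in\Sigma'\cap\Sigma_j$,
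\begin{equation}\label{small}
\mu(B(\sigma,r))\sim m_j\,\frac{(r^2/2)^m}{m!}\qquad\text{as }r\to0 .
\end{equation}

Under (A) we shall also use the \emph{flat model}. This is the system
$q(\partial)u=0$, $q\in I$, on the vector space $\fp$, with weight the quadratic
Taylor part of $\phi_0$ at $o$. The description by charts applies to it with
$\Gamma=1$. We denote its phase space and measure by $\Sigma^\flat$ and
$\mu^\flat$. In normal coordinates at $o$, the moment map of $K$ is
$J(y,\xi)=[y,\xi]$, both on $T^*X$ and on $T^*\fp$.

\begin{lemma}\label{vol}
Assume {\rm(A)}. Then $J$ is proper on $\Sigma$, and for all large $R$
$$ \mu\{|J|\le R\}=\mu^\flat\{|J|<R\}<\infty . $$
\end{lemma}

\begin{proof}
Suppose first that $\phi=\phi_0$, and use normal coordinates at $o$. By
$K$-invariance, $[y,\partial\phi(y)]=0$. Hence
$$ \Re Z=\partial\phi(y),\qquad [y,\Re Z]=0,\qquad |[y,\Im Z]|\le|J| . $$
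By convexity, $y\cdot\Re Z>0$ for $y\ne0$, and $y\cdot\Re Z\ge c|y|$ for
$|y|\ge1$. So \eqref{nil} shows that $J$ vanishes on $\Sigma$ only at the origin.
Since $\phi$ is Lipschitz, $Z$ is bounded on $\Sigma$. If $J$ stayed bounded along
a sequence in $\Sigma$ with $|y|\to\infty$, limit points $n$ of $y/|y|$ and $\zeta$
of $Z$ would contradict \eqref{nil}. Thus $J$ is proper.

In the same way $J\ne0$ on $\Sigma^\flat\setminus0$. By homogeneity,
$|J|\ge c(|y|^2+|\xi|^2)$ on $\Sigma^\flat$, and hence also on $\Sigma$ near the
origin.

Let $\theta=\xi\cdot dy$, and define a vector field $\mathcal Z$ on $\Sigma'$ by
$\iota_{\mathcal Z}\omega=-\theta$. It satisfies
$\mathcal L_{\mathcal Z}\omega=\omega$. It also satisfies $\mathcal ZJ=J$, because
$K$ preserves $\Sigma'$ and $\theta$. So for $F\in C_c^\infty(\RR)$ we have on
$\Sigma'$
$$ d\big(-mF(|J|^2)\,\theta\wedge\omega^{m-1}\big)
 =\big(2|J|^2F'(|J|^2)+mF(|J|^2)\big)\,\omega^m . $$
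By Stokes' theorem, $R^{-m}\int F(|J|^2/R^2)\,d\mu$ does not depend on $R$. Dilate
$(y,\xi)$ by $\sqrt R$ and let $R\to0$. The rescaled maps $Z$ converge smoothly to
the linear map of the flat model, and the supports remain bounded. Hence this
constant is $\int F(|J|^2)\,d\mu^\flat$. So $\mu$ and $\mu^\flat$ have the same
image under $|J|$, and it is a multiple of $R^{m-1}dR$.

In general, put $\phi_t=(1-t)\phi_0+t\phi$. The corresponding sets $\Sigma_t$ form
a cycle in $T^*X\times[0,1]$, locally diffeomorphic to $V\times[0,1]$. They are
independent of $t$ outside a compact set. Let $F$ be constant on a neighbourhood of
the values of $|J|^2$ on that set. Then $d(F(|J|^2)\omega^m)$ vanishes on the
cycle, and Stokes' theorem shows that $\int F(|J|^2)\,d\mu_t$ does not depend
on~$t$.
\end{proof}

\section{The upper bound}\label{sec3}
The results of this section do not use (A) or (B), and they also hold for the flat
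model. We use the semiclassical calculus \cite{Zw}. Let $\Psi$ be the class of
compactly supported, compactly microlocalized pseudodifferential operators on $E$
over $\Omega$ with scalar principal symbol. The principal symbol of $A\in\Psi$ is
denoted by $a$. Recall that $\|A\|\le\sup|a|+o(1)$ and $\|A\|_1=O(h^{-d})$.

Let $\Theta\subset T^*\Omega$ be compact. Consider families of closed subspaces
$H_s'\subset H_s$ such that $\|A|_{H_s'}\|=O(h^\infty)$ for every $A\in\Psi$ with
wavefront set in some fixed neighbourhood of $\Theta$. Define
$$ N(\Theta):=\inf\ \limsup_{s\to\infty}\,s^{-m}\operatorname{codim}H_s' , $$
the infimum being over all such families. Intersecting subspaces and using
partitions of unity, one sees that $N$ is subadditive.

For $\sigma\in T^*\Omega$, let $\mathfrak m$ be the maximal ideal of $\zeta_0$, and
define $\mult(\sigma)$ by
\begin{equation}\label{HS}
\dim\cP/(I+\mathfrak m^{k+1}\cP)=\mult(\sigma)\frac{k^m}{m!}+O(k^{m-1}).
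\end{equation}
It vanishes off $\Sigma$. On $\Sigma'\cap\Sigma_j$ it equals $m_j$, by the
associativity formula \cite[Theorem~14.7]{Ma}.

\begin{proposition}\label{local}
Let $\sigma\in T^*\Omega$ and $0<\delta<\frac13$. For all sufficiently small $r$
and all compact $\Theta\subset B(\sigma,r\sqrt{1-3\delta})$,
$$ N(\Theta)\le\mult(\sigma)\frac{(r^2/2)^m}{m!}. $$
\end{proposition}

\begin{proof}
We work in the chart centered at $\sigma$. The constants $C,c>0$ do not depend on
$r$ or $h$. First $r$ is taken small, and then $h$ is taken small depending on $r$.
Put $k:=\lfloor r^2/2h\rfloor$.

\emph{Step 1: the equations.} Let $(\varepsilon_i)$ be a basis of $E_0^*$. For
$q\in I$, let $q^0(\eta)$ be the lowest order homogeneous part of
$q(\zeta_0+\eta)$. These parts generate a graded module $I^0$. Order the monomials
$\eta^\beta\varepsilon_i$ lexicographically, and fix finitely many $q\in I$ whose
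$q^0$ form a monic Gr\"obner basis of $I^0$. Call a monomial \emph{standard} if it
is not a multiple of one of their leading monomials. The number of standard
monomials of degree at most $k$ is given by~\eqref{HS}.

On finitely many monomials the lexicographic order is induced by a weight. So we
can choose $\Lambda(\beta,i)=\lambda^\beta\lambda_i'$, with all
$\lambda_j,\lambda_i'\ge1$, with the following property. In each of our $q^0$, the
weights of the non-leading monomials, multiplied by the moduli of their
coefficients, add up to at most $\frac14$ of the weight of the leading monomial.

We may assume that $\phi(y)=\Re\zeta_0\cdot y+\frac12|y|^2+\vartheta(y)$ with
$\vartheta=O(|y|^3)$. For $v=e^{-\phi/h}u\in H_s$ with $\|v\|\le1$, put
$$ w_0:=e^{-(\zeta_0\cdot y+|y|^2/2)/h}u=e^{(\vartheta-i\xi_0\cdot y)/h}v,
 \qquad L_j:=h\partial_j+y_j . $$
This substitution replaces $h\partial$ by $\zeta_0+L$. Let $q$ be one of the chosen
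elements, and $l=\deg q^0$. Since $\Gamma=1+O(|y|^2)$, \eqref{Q} gives an equation
$\wt Qw_0=0$ with
\begin{equation}\label{Qt}
\wt Q=q^0(L)+\sum_{\alpha,\kappa}b_{\alpha\kappa}\,y^\kappa L^\alpha,\qquad
\sum_{\alpha,\kappa}|b_{\alpha\kappa}|\,t^{|\alpha|+|\kappa|}\le C(t^{l+1}+h)
\end{equation}
for small $t>0$. Only finitely many $\alpha$ occur. Let $\wt Q_k$ be obtained from
$\wt Q$ by dropping the terms with $|\kappa|>k$.

\emph{Step 2: localization.} Let $r_1:=r^{1-\delta/2}$. Choose a cutoff $\chi$
equal to $1$ for $|y|\le r_1$ and supported in $|y|<2r_1$, and put $w=\chi w_0$.
Since $r_1^3/h\le C\sqrt r\,k$,
\begin{equation}\label{w0}
\|w_0\|_{L^2(|y|<2r_1)}\le e^{C\sqrt r\,k}.
\end{equation}
Introduce the Hermite functions $\Phi_\beta=(L^*)^\beta\Phi_0$, where
$\Phi_0=(\pi h)^{-d/4}e^{-|y|^2/2h}$. They are orthogonal, and
\begin{equation}\label{herm}
\|\Phi_\beta\|^2=(2h)^{|\beta|}\beta!,\qquad
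y_j\Phi_\beta=\tfrac12\Phi_{\beta+1_j}+h\beta_j\Phi_{\beta-1_j},
\end{equation}
where $1_j$ is the $j$-th unit multiindex. In particular,
$\|\Phi_\beta\|\le(2r)^{|\beta|}$ for $|\beta|\le3k$, and
$\|\Phi_\beta\|\ge C^{-k}r^{|\beta|}$ for $|\beta|\le k$. We claim that
\begin{equation}\label{err}
|\spr{\wt Q_kw,\Phi_\gamma}|\le(Cr_1)^k\qquad\text{for }|\gamma|\le k .
\end{equation}

Indeed, $\wt Q_kw=[\wt Q,\chi]w_0-(\wt Q-\wt Q_k)w$. Move all derivatives onto
$\Phi_\gamma$ and use \eqref{w0}. By analyticity, the coefficients of
$\wt Q-\wt Q_k$ and any fixed number of their derivatives are at most $(Cr_1)^k$ on
$|y|\le2r_1$. This handles the second term.

The commutator has bounded coefficients supported in $r_1\le|y|\le2r_1$. So for the
first term it suffices to estimate $\Phi_\beta$, $|\beta|\le2k$, on $|y|\ge r_1$.
For every integer $b\ge0$ we have
$\|y_j^b\Phi_\beta\|\le(2h(|\beta|+b))^{b/2}\|\Phi_\beta\|$. Taking
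$b=\lceil2k/\delta\rceil$ gives
$$ \|\Phi_\beta\|_{L^2(|y|\ge r_1)}\le(Cr/r_1)^b\le(Cr)^k . $$
This proves \eqref{err}.

\emph{Step 3: division.} Let $w_i=\varepsilon_i(w)$ and
$c(\beta,i):=\spr{w_i,\Phi_\beta}$. Define $H_s'$ by requiring that $c(\beta,i)=0$
for all standard monomials $\eta^\beta\varepsilon_i$ of degree at most $k$. Its
codimension is at most the number in \eqref{HS}. Assume from now on that
$v\in H_s'$.

Let $\rho<1$ be a small constant, to be fixed independently of $r$ and $h$, and
let $r<\rho/2$. Put
$$ \mathcal N:=\max_{|\beta|\le3k,\ i}\
 \frac{|c(\beta,i)|}{\rho^{|\beta|}\Lambda(\beta,i)} . $$
For $|\beta|\le2k$ we have $h\beta_j\le r^2\le\rho^2$. Therefore repeated use of
\eqref{herm} gives, for $|\gamma|,|\kappa|\le k$,
$$ |\spr{y^\kappa L^\alpha w_i,\Phi_\gamma}|
 \le C\mathcal N\rho^{|\gamma|}\lambda^\gamma(C\rho)^{|\alpha|+|\kappa|}, $$
with $C$ independent of $\rho$. By \eqref{Qt}, we can now fix $\rho$ so that for
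small $h$
\begin{equation}\label{pert}
|\spr{(\wt Q_k-q^0(L))w,\Phi_\gamma}|
\le\tfrac14\mathcal N\rho^{|\gamma|+l}\lambda^\gamma .
\end{equation}

Let the maximum $\mathcal N$ be attained at $(\beta,i)$. If $|\beta|>k$, then
$\mathcal N\le C(2r/\rho)^k\|w\|$. If $|\beta|\le k$ and the monomial is standard,
then $\mathcal N=0$. In the remaining case, $\eta^\beta\varepsilon_i$ is
$\eta^\gamma$ times the leading monomial of one of our $q^0$. By the choice of
$\Lambda$,
$$ |\spr{q^0(L)w,\Phi_\gamma}-c(\beta,i)|
 \le\tfrac14\mathcal N\rho^{|\beta|}\Lambda(\beta,i). $$
Together with \eqref{err} and \eqref{pert}, this gives
$\mathcal N\le\frac12\mathcal N+(Cr_1/\rho)^k$.

In all three cases $\mathcal N\le(Cr_1)^k$. Hence, for $|\beta|\le(1-\delta)k$ and
small $r$,
\begin{equation}\label{tiny}
\frac{|c(\beta,i)|}{\|\Phi_\beta\|}\le(Cr_1)^kr^{-(1-\delta)k}
=(Cr^{\delta/2})^k\le e^{-k}.
\end{equation}

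\emph{Step 4: return to $v$.} For $z=x+i\xi$, let
$G_z(y)=(\pi h)^{-d/4}e^{(i\xi\cdot y-|y-x|^2/2)/h}$. The squared norms of its
components of Hermite degree $0,1,2,\dots$ form a Poisson distribution with mean
$|z|^2/2h$. So if $|z|^2\le(1-2\delta)r^2$, its part of degree greater than
$(1-\delta)k$ has norm at most $e^{-ck}$. For small $r$, \eqref{w0} and
\eqref{tiny} then give $|\spr{w_i,G_z}|\le e^{-ck}$, with a smaller $c$.

Now put
$$ g_x(y):=\chi(y)\exp\Big(-\frac1h\Big[\frac{|y-x|^2}2-\vartheta(y)+\vartheta(x)
 +\vartheta'(x)\cdot(y-x)\Big]\Big). $$
Completing the square, we get
$$ \Big|\int v_i(y)g_x(y)e^{-i(\xi_0+\xi)\cdot y/h}dy\Big|
 =(\pi h)^{d/4}e^{(|\vartheta'(x)|^2/2-\vartheta(x))/h}\,
 |\spr{w_i,G_{z-\vartheta'(x)}}| . $$
For $|z|\le r$ the exponential factor is $e^{O(r)k}$, and $\vartheta'(x)=O(r^2)$.
So for small $r$ the left-hand side is exponentially small in $1/h$, uniformly for
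$|z|^2\le(1-3\delta)r^2$.

Let $b(x,\xi)$ be a smooth function supported in this ball and positive near
$\Theta$. The bracket in the definition of $g_x$ is at least $|y-x|^2/4$, and
vanishes for $x=y$. By Laplace's method,
$\wt b(y,\xi):=h^{-d/2}\int b(x,\xi)g_x(y)\,dx$ is a classical symbol, elliptic near
$\Theta$. By what we have just shown,
$$ (2\pi h)^{-d}\iint e^{i(\xi_0+\xi)\cdot(y'-y)/h}\,\wt b(y,\xi)v(y)\,dy\,d\xi $$
is exponentially small, uniformly in $y'$ and $v$. The elliptic parametrix now gives
$\|A|_{H_s'}\|=O(h^\infty)$ for all $A\in\Psi$ with wavefront set near $\Theta$.
\end{proof}

\begin{proposition}\label{upper}
$N(\Theta)\le\mu(\Theta)$ for every compact $\Theta\subset T^*\Omega$.
\end{proposition}

\begin{proof}
Fix $\delta$ and an open set $O\supset\Theta$. Call the bound in
Proposition~\ref{local} the \emph{cost} of the ball appearing there. Every point
off $\Sigma$ is the center of a ball of cost zero.

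By \eqref{small}, a small ball centered on $\Sigma'$ costs at most
$(1+\delta)(1-3\delta)^{-m}$ times its measure. By Vitali's covering theorem,
countably many disjoint balls of this kind, contained in $O$, cover almost all of
$\Theta\cap\Sigma'$.

The rest of $\Theta\cap\Sigma$ has zero $2m$-dimensional Hausdorff measure. Split it
into countably many pieces, on each of which the multiplicity and the distortion of
the chart are bounded above, and the admissible radius is bounded below. Each piece
can be covered by balls of arbitrarily small total cost.

By compactness and subadditivity,
$N(\Theta)\le(1+\delta)(1-3\delta)^{-m}\mu(O)$. Let $\delta\to0$ and let $O$
decrease to $\Theta$.
\end{proof}

Let $W_s\subset H_s$ be any family of closed subspaces, with projections $P_s$, and
let $A\in\Psi$ have wavefront set $\Theta$. On $W_s\cap H_s'$ the operator $A$ is
$O(h^\infty)$ even in trace norm, because $A=AA'+O(h^\infty)$ for a microlocal
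cutoff $A'$. Hence $AP_s$ is, up to $O(h^\infty)$ in trace norm, an operator of rank
at most $(\mu(\Theta)+o(1))s^m$. In particular,
\begin{equation}\label{trace}
\|AP_s\|_1\le(\mu(\Theta)+o(1))\,s^m\|AP_s\|+O(h^\infty).
\end{equation}
It follows that every sequence $s\to\infty$ has a subsequence along which
$$ s^{-m}\tr(AP_s)\to\int a\,d\nu\qquad\text{for all }A\in\Psi, $$
where $\nu$ is a measure with $0\le\nu\le\mu$. We call $\nu$ a \emph{limit measure}
of $W_s$. It vanishes on an open set if $\|AP_s\|\to0$ for all $A$ with wavefront
set there.

Multiplication by $f\in C_c^\infty(\Omega)$ may be used in place of $A$, with
$a=f\circ\pi$. Indeed, the system is elliptic for large $\xi$, so inserting a cutoff
to bounded frequencies changes $f\Pi_s$ by $O(h^\infty)$ in trace norm.

\section{The lower bound}\label{sec4}
We begin with an elementary observation. Let $S\ge0$ be a self-adjoint
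semiclassical differential operator with scalar principal symbol $s_0$, and let
$b>0$. Suppose that $\|S^jv\|\le b^j$ for all $j\ge0$, and that $A\in\Psi$ has
wavefront set in $\{s_0>b\}$. Writing $A=A_jS^j+O(h)$ with $j$ large shows that
$\|Av\|\to0$, uniformly in $v$. Suppose instead that $v=S^jv_j$ with
$\|v_j\|\le b^{-j}$. Then $\|Av\|\to0$ whenever the wavefront set lies in
$\{s_0<b\}$, as one sees by estimating $\|AS^j\|$.

We apply this to the harmonic oscillator $\sum L_j^*L_j$, with symbol $|\eta|^2$,
and to $h^2\Delta_K$, with symbol $|J|^2$. Here $\Delta_K\ge0$ is the Casimir
operator of $K$. Let $\wt M_t$ be the sum of the $K$-types of $\wt M$ on which
$\Delta_K\le t^2$. It is finite-dimensional. In the next two statements we
assume~(A).

\begin{proposition}\label{count}
$\liminf_{s\to\infty}s^{-m}\dim\wt M_{Rs}\ge\mu^\flat\{|J|<R\}$.
\end{proposition}

\begin{proof}
The polynomial solutions of the flat model form the graded dual of $\cP/I$. As a
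$K$-module this is isomorphic to $\wt M$. Use the chart centered at the origin, and
let $W_s$ consist of the polynomial solutions of degree at most $r^2s/2$, multiplied
by the Gaussian weight. The volume of a complex cone in a ball about its vertex is
its degree times the volume of the $m$-dimensional complex ball of the same radius
\cite[\S15]{Ch}. So \eqref{HS} at the vertex gives
$$ \dim W_s\sim s^m\mu^\flat\{|\eta|\le r\}. $$

On $W_s$ the harmonic oscillator has spectrum in $[0,r^2]$. Hence the unit vectors
of $W_s$ concentrate uniformly in a bounded set, and every limit measure $\nu$ is
supported in $\{|\eta|\le r\}$ and has total mass $\lim s^{-m}\dim W_s$. Since
$\nu\le\mu^\flat$, it equals $\mu^\flat$ on this ball.

Split $W_s$ into the parts where $\Delta_K\le(Rs)^2$ and where $\Delta_K>(Rs)^2$.
The limit measures of the second part vanish on $\{|J|<R\}$. So the first part has
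dimension at least $(\mu^\flat\{|J|<R,\ |\eta|\le r\}-o(1))s^m$. Let $r\to\infty$.
\end{proof}

Next we show that no mass escapes to infinity in $X$. Put
$\varrho(x):=(1+\dist(x,o)^2)^{1/2}$. This function is smooth, $K$-invariant,
Lipschitz and strictly convex, and its Hessian is bounded.

\begin{lemma}\label{tight}
For each $R$ there is a ball $B\subset X$ such that, for large $s$ and all
$u\in\wt M_{Rs}$,
$$ \int_{X\setminus B}|u|^2e^{-2s\phi}dx\le
 e^{-s}\int_X|u|^2e^{-2s\phi}dx<\infty . $$
\end{lemma}

\begin{proof}
Choose $\epsilon>0$ with $\phi\ge2\epsilon\varrho-C$, and let
$\|u\|_*:=\sup|u|e^{-s\epsilon\varrho}$. By \eqref{growth}, the supremum is attained
when $s$ is large. We claim that for $u\ne0$ and large $s$ it is attained only in a
fixed ball. Granting this, interior elliptic estimates give
$\|u\|_*\le e^{Cs}\|e^{-s\phi}u\|$. The lemma follows, because the volume of $X$
grows exponentially.

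For $Y\in\fk$, the function $t\mapsto\exp(tY)u$ is an exponential sum with
frequencies at most $Rs|Y|$. The norm $\|\cdot\|_*$ is $K$-invariant, so Bernstein's
inequality gives
\begin{equation}\label{bern}
\|Yu\|_*\le Rs|Y|\,\|u\|_* .
\end{equation}

Suppose that the claim fails. Then there are $s_j\to\infty$ and
$u_j\in\wt M_{Rs_j}$ whose supremum is attained at $\exp(y_j)o$, with
$|y_j|\to\infty$. After applying elements of $K$, we may assume that the $y_j$ lie
in a maximal abelian subspace $\fa\subset\fp$ and that $y_j/|y_j|\to n$. Put
$$ U_j(y):=\frac{u_j(\exp y_j\,\exp(y/s_j))}{|u_j(\exp y_j)|},\qquad y\in\fp . $$
Then $|U_j(y)|\le e^{\epsilon n\cdot y+o(1)}$ locally uniformly. By ellipticity, a
subsequence converges in $C^\infty_{\rm loc}$ to a function $U$ with
$$ |U(0)|=1,\qquad |U(y)|\le e^{\epsilon n\cdot y},\qquad
 q(\partial)U=0\quad\text{for all }q\in I . $$

Let $\alpha$ be a restricted root with $\alpha(n)>0$. Let $Y\in\fk$ and $Y'\in\fp$
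satisfy $[y,Y]=\alpha(y)Y'$ and $[y,Y']=\alpha(y)Y$ for $y\in\fa$. Then
$$ \Ad(\exp(-y_j))Y=\cosh\alpha(y_j)\,Y-\sinh\alpha(y_j)\,Y' ,
 \qquad\alpha(y_j)\to\infty . $$
Divide \eqref{bern} by $s_j\sinh\alpha(y_j)$ and pass to the limit. The result is
$\partial_{Y'}U=0$.

These vectors $Y'$ span the orthogonal complement of the centralizer of $n$
in~$\fp$. So the Fourier transform of the bounded nonzero function
$e^{-\epsilon n\cdot y}U$ is supported in
$$ \{\xi\in\fp:\ [n,\xi]=0,\ \epsilon n+i\xi\in V\}. $$
By \eqref{nil} this set is empty, a contradiction.
\end{proof}

The following lemma reduces (B) to (A). The smoothing in its proof is a form of the
argument of Greene and Wu \cite{GW}.

\begin{lemma}\label{minor}
Assume {\rm(B)}, and let $\Omega_0\Subset\Omega$. There is a smooth strictly convex
function $\psi$ on $X$ which satisfies {\rm(A)}, such that $\psi\le\phi$ on $\Omega$
and $\psi=\phi$ on $\Omega_0$.
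\end{lemma}

\begin{proof}
Choose $\Omega_0\Subset\Omega_1\Subset\Omega$ and a smooth $\kappa:X\to[0,1]$ with
$\kappa=0$ on $\Omega_0$ and $\supp(1-\kappa)\subset\Omega_1$. For small $\delta>0$
the function $\phi_1=\phi-2\delta\kappa$ is strictly convex. Let
$b>\sup_{\Omega_1}|d\phi_1|$, and put
$$ \psi_1(x):=\inf_{x'\in\Omega}\{\phi_1(x')+b\dist(x,x')\}. $$
The distance of $X$ is jointly convex, so $\psi_1$ is convex. It is $b$-Lipschitz,
it is at most $\phi_1$ on $\Omega$, and it equals $\phi_1$ on $\Omega_1$. By (B), we
can choose $b'$ so that $\psi_0:=(b+2)\varrho-b'$ is at most $\phi-1$ on $\Omega$,
and less than $\psi_1-1$ on $\Omega_1$. Put
$$ \psi_2:=\max(\psi_1+\delta'\kappa\varrho,\ \psi_0). $$
It equals $\psi_0$ outside a ball which does not depend on $\delta'\le1$. For small
$\delta'$ it is locally uniformly convex, it equals $\phi$ on $\Omega_0$, and
$\psi_2\le\phi-\delta\kappa$ on $\Omega$. It is smooth outside a compact set
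contained in the interior of $\{\kappa=1\}$.

Average $\psi_2\circ g$ over $g\in G$ against a smooth approximate identity. The
averages are smooth and keep the local lower bounds on the Hessian. They converge to
$\psi_2$ locally uniformly, and in $C^2$ where $\psi_2$ is smooth. To obtain $\psi$,
glue one of them to $\psi_2$ by a compactly supported cutoff which equals $1$ near
the non-smooth set and is supported in $\{\kappa=1\}$.
\end{proof}

\begin{theorem}\label{main}
Assume {\rm(A)} or {\rm(B)}. For every $A\in\Psi$ and $f\in C_c^\infty(\Omega)$, as
$s\to\infty$,
$$ s^{-m}\tr(A\Pi_s)\to\int a\,d\mu,\qquad
 s^{-m}\int_\Omega fB_s\,dx\to\int_\Omega f\,d\pi_*\mu . $$
\end{theorem}

\begin{proof}
By Section~\ref{sec3}, it is enough to show that every limit measure of $H_s$ is at
least $\mu$.

Assume (A), and let $\phi=\phi_0$ outside a closed ball $B_0$ centered at $o$. Take
$R$ so large that Lemma~\ref{vol} applies and $|J|<R$ on $\Sigma\cap\pi^{-1}(B_0)$.
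By Lemma~\ref{tight}, $W_s:=e^{-s\phi}\wt M_{Rs}$ is contained in $H_s$ for large
$s$. Let $\nu$ be a limit measure of~$W_s$.

Let $\chi$ be a $K$-invariant cutoff supported outside $B_0$. For $v\in W_s$, the
section $\chi v$ involves only $K$-types with $h^2\Delta_K\le R^2$. By the
observation at the beginning of this section, $\nu$ vanishes on the part of
$\{|J|>R\}$ lying over $X\setminus B_0$. Since $\nu\le\mu$, it is supported in
$\{|J|\le R\}$. On the other hand, Lemma~\ref{tight}, Proposition~\ref{count} and
Lemma~\ref{vol} give
$$ \nu(T^*X)\ge\liminf s^{-m}\dim\wt M_{Rs}\ge\mu^\flat\{|J|<R\}
 =\mu\{|J|\le R\}. $$
Thus $\nu=\mu$ on $\{|J|\le R\}$. Since $W_s\subset H_s$ and $R$ is arbitrarily
large, the theorem follows in case (A).

Assume (B), and take $\psi$ from Lemma~\ref{minor}. The map
$\iota:v\mapsto e^{s(\psi-\phi)}v|_\Omega$ is a contraction from the space
$H_s^\psi$ for the weight $\psi$ into $H_s$. If $A$ is supported in $\Omega_0$, then
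$A\iota=A$, and therefore
$$ \|A\Pi_s^\psi\|_2=\|A\Pi_s\,\iota\,\Pi_s^\psi\|_2\le\|A\Pi_s\|_2 . $$
The measures \eqref{mu} for $\psi$ and $\phi$ agree over $\Omega_0$. By case (A),
every limit measure of $H_s$ is at least $\mu$ over $\Omega_0$, and $\Omega_0$ was
arbitrary.
\end{proof}

\section{Toeplitz operators and harmonic functions}\label{sec5}
For $A\in\Psi$ write $T_a:=\Pi_sA\Pi_s$. By \eqref{trace}, it is determined by $a$ up
to $O(s^{m-1})$ in trace norm. As before, functions in $C_c^\infty(\Omega)$ are
allowed as symbols.

\begin{corollary}\label{szego}
For any two symbols, $\|T_aT_b-T_{ab}\|_1=o(s^m)$. If $A$ is self-adjoint,
$F\in C^1(\RR)$ and $F(0)=0$, then $s^{-m}\tr F(T_a)\to\int F(a)\,d\mu$.
\end{corollary}

\begin{proof}
Put $|||a|||:=\limsup s^{-m/2}\|(1-\Pi_s)A\Pi_s\|_2$. By Theorem~\ref{main}, this
seminorm is at most $\|a\|_{L^2(\mu)}$, so it extends to $L^2(\mu)$.

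Let $\Theta$ be compact, and choose $0\le a\le1$ with $a=1$ on $\Theta$ and
$\mu(\supp a)<\mu(\Theta)+\epsilon$. Up to a negligible error, $T_a$ has rank at most
$(\mu(\Theta)+\epsilon)s^m$. Its trace is at least $(\mu(\Theta)-o(1))s^m$ in
modulus. Bounding $\|T_a\|_2$ from below by the Cauchy--Schwarz inequality, we get
$$ |||a|||^2\le\mu(\Theta)+\epsilon-\frac{\mu(\Theta)^2}{\mu(\Theta)+\epsilon}
 \le2\epsilon . $$
So the seminorm vanishes on indicator functions of compact sets, and hence
identically.

The first assertion follows, since
$T_{ab}-T_aT_b=\Pi_sA(1-\Pi_s)B\Pi_s+O(s^{m-1})$ in trace norm. It gives the second
assertion for polynomials. For general $F$, approximate $F(t)/t$ uniformly by
polynomials and use $\|T_a\|_1=O(s^m)$.
\end{proof}

Now let $E$ be the trivial line bundle. For $\sigma=(x,\xi)$, define the coherent
state $e_\sigma\in L^2(\Omega)$ by
$$ e_\sigma(\exp_xy):=c\,\chi(y)\,
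 e^{s(i\xi\cdot y-\frac12\nabla^2\phi(x)(y,y))}, $$
where $\chi$ is a cutoff equal to $1$ near $0$ and $c$ normalizes the norm. Let
$E_\sigma$ be the projection onto $e_\sigma$. We use the following standard
properties of Gaussian wave packets \cite{WZ,Zw}, which hold uniformly on compact
sets.
\begin{itemize}
\item $e_\sigma$ is microlocalized at $\sigma$, and
$\|Ae_\sigma-a(\sigma)e_\sigma\|\to0$.
\item $(2\pi h)^{-d}\int a(\sigma)E_\sigma\,d\sigma$ belongs to $\Psi$ and has
principal symbol $a$.
\item $\spr{e_\sigma,e_{\sigma'}}$ decays rapidly in
$\dist(\sigma,\sigma')/\sqrt h$.
\item In the chart centered at $\sigma$, let $\eta(\sigma')=\sqrt h\,n$ with $n$
bounded. After removing the factor $e^{i\xi_0\cdot y/h}$ and rescaling $y$ by
$\sqrt h$, the vector $e_{\sigma'}$ tends, up to a phase, to the Gaussian $G_n$ of
Section~\ref{sec3} with $h=1$. In particular,
$|\spr{e_\sigma,e_{\sigma'}}|^2\to e^{-|n|^2/2}$.
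\end{itemize}
Put $S_a:=s^m\int a(\sigma)E_\sigma\,d\mu(\sigma)$.

\begin{theorem}\label{coh}
Suppose that $E$ is the trivial line bundle and all $m_j=1$. Then
$\|A\Pi_s-S_a\|_1=o(s^m)$ for $A\in\Psi$, and likewise for multiplication by
$f\in C_c^\infty(\Omega)$. The same therefore holds for $T_a-S_a$. If
$\pi_*\mu=\cD\,dx$, then $s^{-m}B_s\to\cD$ in $L^1_{\rm loc}(\Omega)$.
\end{theorem}

\begin{proof}
For symbols supported in a fixed compact set, both $s^{-m}\|S_a\|_1$ and
$s^{-m}\|A\Pi_s\|_1$ are at most $C\|a\|_{L^2(\mu)}+o(1)$. For the second quantity
this follows from Theorem~\ref{main} and the rank bound preceding \eqref{trace}.
Since $m_j=1$, the ideal $I$ agrees with the ideal of $V$ near almost every point
of~$V'$. By approximation we may therefore assume that $a\ge0$ is supported in a
small neighbourhood of a point of $\Sigma'$ where this is so. There $V$ is cut out by
$q_1,\dots,q_{d-m}\in I$ with independent differentials.

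Put $\gamma_s(\sigma):=\|\Pi_se_\sigma\|^2$. We first show that
\begin{equation}\label{sat}
\int a\,(1-\gamma_s)\,d\mu\to0 .
\end{equation}
Let $Q_j$ be the operator \eqref{Q} for $q_j$, conjugated by $e^{s\phi}$. It
annihilates $H_s$ and has principal symbol $q_j(Z)$. An operator in $\Psi$ with
symbol $a|q_j(Z)|^2$ has the form $A'Q_j+hA''$ with $A',A''\in\Psi$. So
\eqref{trace} gives
\begin{equation}\label{normal}
(2\pi h)^{-d}\int a(\sigma)\dist(\sigma,\Sigma)^2\gamma_s(\sigma)\,d\sigma
 =O(h\,s^m).
\end{equation}

Rescale unit vectors of $H_s$ as above, around points $\sigma\in\Sigma\cap\supp a$.
The operators $h^{-1/2}Q_j$ tend to $\nabla q_j(\zeta_0)\cdot L$, with
$L=\partial+y$. So every weak limit $\wt v$ satisfies $\bar n\cdot L\wt v=0$ for all
$n$ orthogonal to the tangent space of $\Sigma$. Up to a phase,
$G_n=e^{-|n|^2/4}e^{n\cdot L^*/2}G_0$. Hence $G_n$, suitably normalized in phase, and
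$e^{-|n|^2/4}G_0$ have the same inner product with every such $\wt v$. By weak
compactness,
$$ \gamma_s(\sigma')=e^{-|n|^2/2}\gamma_s(\sigma)+o(1)
 \qquad\text{if }\eta(\sigma')=\sqrt h\,n, $$
uniformly for bounded normal vectors $n$. Integrate over the normal directions, using
\eqref{normal} to discard large $n$. This gives
$$ s^{-m}(2\pi h)^{-d}\int a\gamma_s\,d\sigma=\int a\gamma_s\,d\mu+o(1). $$
By Theorem~\ref{main} the left-hand side tends to $\int a\,d\mu$. This
proves~\eqref{sat}.

Take $H_s'$ from Proposition~\ref{upper} for a compact neighbourhood of $\supp a$,
and let $P$ be the projection onto $H_s\ominus H_s'$. It has rank $O(s^m)$. Both
$\|A(\Pi_s-P)\|_1$ and $\|(\Pi_s-P)e_\sigma\|$, $\sigma\in\supp a$, are
$O(h^\infty)$. By \eqref{sat}, $\|e_\sigma-Pe_\sigma\|\to0$ in $L^2(a\,d\mu)$, so
$\|S_a(1-P)\|_1=o(s^m)$.

Consider the three quantities
$$ \|S_a\|_2^2,\qquad \tr(PA^*S_aP),\qquad \|AP\|_2^2 . $$
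Each equals $s^m\int a^2\,d\mu+o(s^m)$. For the first, use the asymptotics of
$|\spr{e_\sigma,e_{\sigma'}}|^2$. For the second, use \eqref{sat} and
$A^*e_\sigma=a(\sigma)e_\sigma+o(1)$. For the third, use Theorem~\ref{main}. It
follows that $\|(S_a-A)P\|_2^2=o(s^m)$. Since $P$ has rank $O(s^m)$, also
$\|(S_a-A)P\|_1=o(s^m)$. This proves $\|A\Pi_s-S_a\|_1=o(s^m)$.

Finally, the $L^1$ norm of the diagonal of a continuous kernel is at most the trace
norm of the operator. The diagonal of $f\Pi_s$ is $fB_s$. That of
$s^{-m}S_{f\circ\pi}$ is $\int f(\pi(\sigma))|e_\sigma(x)|^2d\mu(\sigma)$. Here
$|e_\sigma|^2$ depends only on $\pi(\sigma)$ and is an approximate identity. So if
$\pi_*\mu=\cD\,dx$, this diagonal tends to $f\cD$ in $L^1$.
\end{proof}

\begin{corollary}\label{harm}
For harmonic functions on $X$ and any weight satisfying {\rm(A)} or {\rm(B)},
$s^{\ell-d}B_s$ converges in $L^1_{\rm loc}(\Omega)$ to the function \eqref{dens}.
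In rank one,
\begin{equation}\label{rank1}
\cD=\frac2{(d-1)!\,|S^{d-1}|}\operatorname{div}\big(|\nabla\phi|^{d-2}\nabla\phi\big).
\end{equation}
In particular, \eqref{ball} holds.
\end{corollary}

\begin{proof}
We use the following results of Kostant and Rallis \cite{KR}. The algebra
$S(\fp_\CC)$ is free over $\CC[p_1,\dots,p_\ell]$, and the quotient by the ideal
$(p_1,\dots,p_\ell)$ has finite $K$-multiplicities. The zero set of this ideal is the
nilpotent cone, which has pure dimension $d-\ell$. The $dp_j$ are independent on a
dense open subset of it. By freeness, $I=(p_1,\dots,p_\ell)$. So $M$ is admissible,
$m=d-\ell$, and all $m_j=1$.

Let $\zeta$ be nilpotent, and choose $Y\in\fk_\CC$ with $[Y,\zeta]=2\zeta$ \cite{KR}.
By equivariance and homogeneity, $\nabla p_j(\zeta)$ is an eigenvector of $\ad Y$
with eigenvalue $2(\deg p_j-1)>0$. So the span of these gradients consists of
nilpotent elements, and contains no nonzero real vector. Where the $dp_j$ are
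independent, the map $\xi\mapsto p(d\phi+i\xi)\in\CC^\ell$ is therefore a submersion,
and so is $\pi:\Sigma\to\Omega$. Hence $\pi_*\mu$ is absolutely continuous, and
Theorem~\ref{coh} applies.

In a centered chart, $\omega^m/m!$ is the Euclidean volume of $V$ at the center. By
the coarea formula, this is
$\det[\partial_\eta p_j\cdot\overline{\partial_\eta p_k}]\,\delta(p)$ times the
Liouville measure of $T^*X$. Undoing the normalization of the Hessian gives
\eqref{dens}, where the integral is taken over the points at which the $dp_j$ are
independent.

In rank one, $p=\zeta\cdot\zeta$. The fibre of $\Sigma$ is the sphere
$\xi\perp\nabla\phi$, $|\xi|=|\nabla\phi|$, and $\delta(p)\,d\xi$ is
$\frac14|\nabla\phi|^{-2}$ times its surface measure. With
$n=\nabla\phi/|\nabla\phi|$, we obtain
$$ \cD=(2\pi)^{1-d}\frac{|S^{d-2}|}{d-1}\,|\nabla\phi|^{d-2}
 \big(\Delta\phi+(d-2)\nabla^2\phi(n,n)\big), $$
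which is \eqref{rank1}.

On the ball, $d=2n$, $dx=(1-|z|^2)^{-n-1}dz$, and $|z|=\tanh t$ with $t$ the distance
from the origin. The sphere of radius $t$ has area
$|S^{2n-1}|\sinh^{2n-1}t\cosh t$. The weight
$\phi=-\frac12\log(1-|z|^2)=\log\cosh t$ is strictly convex and satisfies (A). For it,
$$ \operatorname{div}\big(|\nabla\phi|^{2n-2}\nabla\phi\big)
 =(4n-2)\tanh^{2n-2}t-(2n-2)\tanh^{2n}t . $$
Since $(1-|z|^2)^sdz=e^{-2(s+n+1)\phi}dx$, this gives \eqref{ball}.
\end{proof}

\section{Concluding remarks}\label{sec6}
\subsection{Bounded symmetric domains}
In polar coordinates, the standard weight of a bounded symmetric domain is
$\phi=\sum_j\log\cosh t_j$. Its restriction to $\fa$ is strictly convex and invariant
under the Weyl group. On the root space of $\alpha$ its Hessian is
$\alpha(\nabla\phi)\coth\alpha>0$. Thus it satisfies (A).

For holomorphic functions, $V$ is a linear space of dimension $n=d/2$, the set
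$\Sigma$ is a graph over $\Omega$, and Theorem~\ref{main} reduces to \eqref{tian}.
For the nearly holomorphic functions of order at most $k$, studied in \cite{EYZ}, the
Poincar\'e--Birkhoff--Witt theorem shows that $I$ is the $(k+1)$-st power of the ideal
of this linear space. The limit in \eqref{tian} is then multiplied by $\binom{n+k}k$.
Imposing further invariant equations on harmonic functions replaces $M$ by a quotient.
So Theorem~\ref{main} also covers pluriharmonic and Hua-harmonic functions.

\subsection{Small representations}
If $2m<d$, then $\pi(\Sigma)$ has measure zero, and the Bergman measures converge to a
singular measure. This happens, for instance, for the oscillator representation of the
metaplectic group of rank at least two.

\subsection{Associated cycles}
Under (A), the measure $\mu$ determines $\sum m_jV_j$. So Theorem~\ref{main} describes
$m_j$ analytically, as the number of solutions per Planck cell of $\Sigma_j$. A
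different analytic description, through the singularity of the character, was
conjectured by Barbasch and Vogan and proved by Schmid and Vilonen \cite{SV}. That
result has not been used here.

\subsection{What remains open}
We have obtained the leading term, in the weak or $L^1_{\rm loc}$ sense. We have not
proved pointwise convergence or a complete expansion, and we have not determined the
off-diagonal limit of $|K_s(z,w)|^{1/s}$ asked for in \cite[\S6.4]{EY}.

Some exceptional set is unavoidable in a pointwise statement. For example, $K_s(0,0)$
has order $s^n$ rather than $s^{2n-1}$, which is the Stokes phenomenon observed in
\cite{E16}. Similarly, Berezin--Toeplitz quantization in the operator norm is known to
fail for harmonic functions \cite{E06}, so a weaker norm is needed in
Corollary~\ref{szego}. We expect complete expansions at the points over which $\Sigma$
is smooth, has multiplicity one and projects submersively.

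\end{document}
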